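# The exact rate in the monotone Berry–Esseen theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every law with finite variance, we compute the Kolmogorov distance in the monotone central limit theorem up to an explicit remainder. Under the hypothesis for which Arizmendi, Salazar and Wang obtained $O(n^{-1/8})$, we obtain $o(n^{-1/4}\sqrt{\log n})$. This is optimal, including the logarithm. We also find the optimal rates under other moment conditions, exact asymptotic constants, and a converse theorem.

## 1. Introduction

For a finite measure $m$ on $\mathbb R$ and $z\in\mathbb C^+$, put $G_m(z)=\int (z-t)^{-1}dm(t)$ and $F_m=1/G_m$. Throughout, $X$ has law $\mu$, mean $0$ and variance $1$. We write $m_k=\mathbb EX^k$ and $\beta_p=\mathbb E|X|^p$. By [6, Proposition 2.2],
$$F_\mu(z)=z-G_\nu(z)$$
for a probability measure $\nu$. The normalized monotone convolution power $\mu_n$ is defined by
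$$F_{\mu_n}(z)=n^{-1/2}F_\mu^{\circ n}(\sqrt n\,z).$$
By the monotone central limit theorem [9, 11], $\mu_n$ converges to the arcsine law $\gamma$ on $[-\sqrt2,\sqrt2]$, for which $F_\gamma(z)=\sqrt{z^2-2}$. We study
$$\Delta_n=\sup_x|\mu_n((-\infty,x])-\gamma((-\infty,x])|.$$

### Previous results

To my knowledge, the best bounds on $\Delta_n$ are those of Arizmendi, Salazar and Wang [2].

* If $0<c_\nu:=\int|t|\,d\nu<\infty$, then $\Delta_n\le71c_\nu^{1/4}n^{-1/8}$ for large $n$.
* Under a stronger hypothesis, which requires $m_4<\infty$ and holds if $m_6<\infty$, one has $\Delta_n=O(n^{-1/4})$. An example attains this order.
* For the symmetric Bernoulli law, $\Delta_n\le200n^{-1/4}$ for large $n$.

Arizmendi, Banna and Tseng [1] bound Cauchy transforms and the Lévy distance in the operator-valued setting. Their bounds do not improve these rates. Maejima and Sakuma recently obtained sharp exponents in the free [7] and Boolean [8] central limit theorems.

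### New results

Define a probability measure $\sigma_n$ by $\int\phi\,d\sigma_n=\mathbb E[X^2\phi(X/\sqrt n)]$. Put
$$a_n=\int\frac{t\,d\sigma_n}{1+t^2}=\mathbb E\frac{\sqrt nX^3}{n+X^2},\qquad
\lambda_n=\int\frac{t^2d\sigma_n}{1+t^2}=\mathbb E\frac{X^4}{n+X^2},\qquad \ell_n=\log\frac e{\lambda_n}.$$
Note that $\lambda_n\to0$. The following quantities will turn out to measure the outward displacements of the two edges $\pm\sqrt2$:
$$\xi_n^\pm=\pm a_n+\frac1{\sqrt2}\int_{|t|\le2}t^2\log\frac{|\sqrt2\mp t|+\lambda_n}{|t|}\,d\sigma_n(t)-\frac{3\log n}{4\sqrt2\,n}.$$
The integrand is $0$ at $t=0$. Let $\kappa=2^{1/4}/\pi$. The letters $c,C$ denote positive absolute constants, which we do not compute.

**Theorem 1.** For every $\mu$ with mean $0$ and variance $1$, and every $n\ge1$,
$$\Big|\Delta_n-\kappa\sqrt{\max(|\xi_n^+|,|\xi_n^-|)}\Big|\le C\sqrt{\lambda_n}.\tag{1}$$
In particular,
$$\big|\Delta_n-\kappa\sqrt{|a_n|}\big|\le C\sqrt{\lambda_n\ell_n}.\tag{2}$$

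The next theorem determines $\Delta_n+n^{-1/2}$ for every law, up to logarithms. It is in the spirit of Hall's two-sided estimates in the classical case [3].

**Theorem 2.** There is an absolute $\lambda_0>0$ such that, whenever $\lambda_n\le\lambda_0$,
$$c\,\ell_n^{-5/2}\sqrt{|a_n|+\lambda_n}\le\Delta_n+n^{-1/2}\le C\ell_n^{1/2}\sqrt{|a_n|+\lambda_n}.$$

**Corollary 3.**

(a) Let $2<p\le4$ and $\beta_p<\infty$. If $p>3$, assume $m_3=0$. With $L=\beta_pn^{1-p/2}$,
$$\Delta_n\le C\sqrt{L\log(e+1/L)}\qquad(n\ge1).$$
If $p<4$, then also $\Delta_n=o(n^{-(p-2)/4}\sqrt{\log n})$.

(b) The condition $c_\nu<\infty$ is equivalent to $\beta_3<\infty$. It therefore implies $\Delta_n=o(n^{-1/4}\sqrt{\log n})$.

(c) If $\mathbb E|X|^3\log(e+|X|)<\infty$, then $n^{1/4}\Delta_n\to\kappa\sqrt{|m_3|}$.

(d) If $m_4<\infty$ and $m_3=0$, then
$$\sqrt{\frac n{\log n}}\,\Delta_n\to\frac{\sqrt{|2m_4-3|}}{2\pi}.$$
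For the symmetric Bernoulli law this gives $\Delta_n\sim\frac1{2\pi}\sqrt{(\log n)/n}$.

(e) If $m_3=0$, $m_4=3/2$ and $\mathbb EX^4\log(e+|X|)<\infty$, then $\Delta_n=O(n^{-1/2})$.

(f) Let $0<\alpha\le1/2$. Then $\Delta_n=O(n^{-\alpha+\varepsilon})$ for every $\varepsilon>0$ if and only if $\beta_p<\infty$ for all $2<p<2+4\alpha$ and, in case $\alpha>1/4$, $m_3=0$.

Part (f) is an analogue of a classical theorem of Ibragimov [4].

**Theorem 4 (sharpness).**

(i) For each $2<p<4$ and each positive sequence $\varepsilon_n\to0$, there is a symmetric $\mu$ with $\beta_p<\infty$ and
$$\limsup_n\frac{\Delta_n}{\varepsilon_nn^{-(p-2)/4}\sqrt{\log n}}=\infty.$$

(ii) If $\psi\ge0$ and $\psi(x)=o(\log x)$ as $x\to\infty$, there is a symmetric $\mu$ with $\mathbb E|X|^3\psi(|X|)<\infty$ and $\limsup n^{1/4}\Delta_n=\infty$.

(iii) For every finitely supported $\mu$, $\liminf\sqrt n\,\Delta_n>0$. In particular, the order in (e) is attained by the uniform law on $\{0,\pm\sqrt{3/2}\}$.

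**Method.** As in [2, 11], we follow the iteration in the coordinate $z^2$. Instead of bounding the errors of the individual steps, we absorb their main part into an approximate solution of Abel's equation. This is a version of the classical Fatou coordinate [5] that needs no analyticity at infinity. We then replace Bai's inequality, used in [2], by Pleijel's pointwise inversion inequality [10].

## 2. Preliminaries

In Sections 2–5 we fix $n$ and drop it from $\sigma,a,\lambda,\ell,\xi^\pm,\Delta$. All implied constants in these sections are absolute.

The Jensen and Cauchy–Schwarz inequalities give
$$\frac1{n+1}\le\lambda\le1,\qquad a^2\le\lambda,\qquad\int_{|t|\le5}t^2d\sigma\le26\lambda.\tag{3}$$
Using $\log(1+s)\le s$, and $|\log s|\le2s$ for $s=n\lambda\ge1/2$, we get
$$\int_{|t|\le5}t^2\log\Big(1+\frac{\sqrt\lambda}{|t|}\Big)d\sigma=O(\lambda),\qquad
\frac{\log n}n=\frac{\log(1/\lambda)}n+O(\lambda).\tag{4}$$
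Hence $\xi^\pm=\pm a+O(\lambda\ell)$, so (1) implies (2). Also, $\xi^\pm$ is bounded, so (1) is trivial when $\lambda$ is bounded below. **In Sections 3–5 we therefore assume that $\lambda$ is smaller than a suitable absolute constant.**

Let $f(z)=F_\mu(\sqrt nz)/\sqrt n$ and $F=f^{\circ n}=F_{\mu_n}$. We have
$$f(z)=z-\frac1n\int\frac{d\nu(t)}{z-t/\sqrt n}.$$
This formula and Cauchy–Schwarz give
$$|f(z)-z|\le\frac1{n\,\Im z},\qquad \Im f(z)\ge\big(1+n|f(z)-z|^2\big)\Im z.\tag{5}$$

Put $Y=X/\sqrt n$ and take expectations in $\frac1{z-Y}=\frac1z+\frac Y{z^2}+\frac{Y^2}{z^2(z-Y)}$. The result is
$$f(z)=\frac z{1+q},\qquad q=\frac{1+\eta(z)}{nz^2},\qquad\eta(z)=\int\frac t{z-t}\,d\sigma(t).\tag{6}$$
Consequently,
$$f(z)^2-z^2=-\frac2n\,(1+\eta)\frac{1+q/2}{(1+q)^2}.\tag{7}$$
The measure $d\tau=\frac{t^2}{1+t^2}d\sigma$ has mass $\lambda$, and
$$z\eta(z)-a=\int\frac{1+tz}{z-t}\,d\tau(t)=-\lambda z+(1+z^2)G_\tau(z).\tag{8}$$

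Set
$$b=a^2+\frac3{2n}\le4\lambda,\qquad h(z)=1-\eta(z)+\frac b{z^2}.$$
Define analytic functions $Q$ and $H$ on $\mathbb C^+$ by
$$Q(i)=0,\qquad Q'(z)=2\int\frac{1+tz}{z-t}\,d\tau(t)-\frac{2b}z,\qquad H(z)=(z-a)^2-Q(z).$$
Then $H'(z)=2zh(z)$.

Let $|z|\le4$. The kernel $\frac{1+tz}{z-t}=t+\frac{1+t^2}{z-t}$ is uniformly bounded for $|t|>5$. Integrating from $i$ to $z$, with principal logarithms, gives
$$Q(z)=2\int_{|t|\le5}t^2\log(z-t)\,d\sigma(t)-2b\log z+O(\lambda).\tag{9}$$

Let $\rho$ be the hyperbolic distance on $\mathbb C^+$, so that
$$\sinh\frac{\rho(z,z')}2=\frac{|z-z'|}{2\sqrt{\Im z\,\Im z'}}.$$
For real $t$, the gradient of $\log|z-t|$ has length at most $1/\Im z$, so this function is $1$-Lipschitz for $\rho$. By (9), for $|z|,|z'|\le4$,
$$|\Im Q(z)|\le C\lambda,\qquad|Q(z)-Q(z')|\le C\lambda(1+\rho(z,z')).\tag{10}$$

## 3. An approximate Abel equation

Put $D(z)=|z|\,\Im z$ and, for real $t$, $d_t(z)=|z||z-t|\ge D(z)$. With $\hat\tau=\tau+\lambda\delta_0$, define
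$$W(z)=\sqrt\lambda\int d_t(z)^{-3/2}\,d\hat\tau(t).$$

**Lemma 5.** There is an absolute $K_0\ge8$ such that, if $|z|\le4$ and $D(z)\ge K_0\lambda$, then $h(z)=O(1)$ and
$$|f(z)^2-z^2+2/n|\le1/n,\tag{11}$$
$$D(f(z))\ge D(z)\Big(1-\frac{CW(z)}{n\lambda}\Big),\tag{12}$$
$$H(f(z))=H(z)-\frac2n+O\Big(\frac{W(z)}n\Big).\tag{13}$$

*Proof.* Let $v=\int d_t(z)^{-1}d\hat\tau$ and $r=1/(n|z|^2)$. Then $v\le2/K_0$, which we take to be small. Hölder's inequality gives $v^{3/2}\le\sqrt2\,W$. Since $v\ge\lambda/|z|^2$, (3) and (8) give
$$|a/z|^2\le v,\qquad|\eta-a/z|\le17v,\qquad r\le\frac v{n\lambda}\le2v.$$
Thus
$$\eta=O(\sqrt v),\qquad\eta^2=\frac{a^2}{z^2}+O(v^{3/2}),\qquad q=\frac1{nz^2}+O(v^{3/2}).$$
It follows that $h=O(1)$, and (7) gives (11).

By (6), $|f(z)-z|=r|z|(1+O(\sqrt v))$. Therefore (5) yields
$$\frac{D(f(z))}{D(z)}\ge\big(1+n|f(z)-z|^2\big)\Big(1-\frac{|f(z)-z|}{|z|}\Big)\ge1-Cr\sqrt v.$$
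Since $r\sqrt v\le v^{3/2}/(n\lambda)$, this proves (12).

For (13), the expansions above give
$$\frac{(1+q)^2}{(1+\eta)(1+q/2)}=1-\eta+\frac{a^2}{z^2}+\frac3{2nz^2}+O(v^{3/2})=h(z)+O(W).$$
By (7) and (11),
$$(f(z)^2-z^2)h(z)=-2/n+O(W/n).\tag{14}$$

Next, $|f(z)-z|\le2/(n|z|)\le\Im z/2$. So on the segment from $z$ to $f(z)$, every point $\zeta$ satisfies $\frac12\le|\zeta-t|/|z-t|\le\frac32$ for all real $t$. By (8),
$$h'(\zeta)=\frac a{\zeta^2}-\frac{2b}{\zeta^3}-(1-\zeta^{-2})G_\tau(\zeta)-(\zeta+\zeta^{-1})G_\tau'(\zeta).$$
Writing $d_t=d_t(z)$, we obtain
$$\frac{|h'(\zeta)|}{|z|}\le C\Big(\sqrt\lambda\,d_0^{-3/2}+\lambda d_0^{-2}+\int\big(d_0^{-1}d_t^{-1}+d_t^{-2}\big)d\tau\Big)\le\frac{CW}\lambda.$$
The last step uses $2d_0^{-1}d_t^{-1}\le d_0^{-2}+d_t^{-2}$ and $d_t^{-2}\le\lambda^{-1/2}d_t^{-3/2}$. Hence
$$\Big|\int_z^{f(z)}2\zeta\,(h(\zeta)-h(z))\,d\zeta\Big|\le C|z|^2|f(z)-z|^2\frac W\lambda\le\frac{CW}{n^2\lambda}\le\frac{CW}n.$$
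Together with (14), this proves (13). ∎

**Proposition 6.** There is an absolute $K\ge2K_0$ such that every $z$ in
$$\Omega=\{z\in\mathbb C^+:|z|\le3,\ D(z)\ge K\lambda\}$$
satisfies $|F(z)|\le4$, $D(F(z))\ge D(z)/2$, and
$$H(F(z))=H(z)-2+O\big(\lambda^{3/2}D(z)^{-1/2}\big).\tag{15}$$

*Proof.* Let $z_k=f^{\circ k}(z)$ and $\delta=D(z)/2$. Then $\delta\ge K_0\lambda\ge1/n$. Suppose that $1\le m\le n$, and that $|z_k|\le4$ and $D(z_k)\ge\delta$ for all $k<m$. By (11), $|z_m|^2\le9+3<16$, and $\Re z_k^2$ decreases by at least $1/n$ at each of these steps.

Considering the cases $|t|\ge2|w|$ and $|t|<2|w|$ shows that
$$d_t(w)\ge\tfrac13\min(|w^2|,|w^2-t^2|).$$
Also $d_t(z_k)\ge\delta$. The numbers $\Re z_k^2$ are $1/n$-separated, so, uniformly in $t$,
$$\frac1n\sum_{k<m}d_t(z_k)^{-3/2}\le\frac Cn\sum_{s\in\{0,t^2\}}\sum_{k<m}\big(\delta+|\Re z_k^2-s|\big)^{-3/2}\le C\delta^{-1/2}.$$
Integration against $\hat\tau$ gives
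$$\frac1n\sum_{k<m}W(z_k)\le C\lambda^{3/2}\delta^{-1/2}.\tag{16}$$
By (12), $D(z_m)\ge D(z)(1-C\sqrt{\lambda/\delta})$. This is at least $\delta$ if $K$ is large enough. The induction therefore continues up to $m=n$. Summing (13) and using (16) gives (15). ∎

Fix this $K$, and define
$$B(z)=(F(z)-a)^2-(z-a)^2+2=F(z)^2-z^2+2-2a(F(z)-z).$$
By (15),
$$B(z)=Q(F(z))-Q(z)+O(\lambda)\qquad(z\in\Omega).\tag{17}$$
On $\Omega$ we have $\Im F(z)\ge\Im z\ge\lambda$. The Schwarz–Pick lemma says that $F$ does not increase $\rho$. So (9) and (10) give, for $z,z'\in\Omega$,
$$|B(z)|\le C\lambda\ell,\qquad|\Im B(z)|\le C\lambda,\qquad|B(z)-B(z')|\le C\lambda(1+\rho(z,z')).\tag{18}$$

We also need a cruder estimate on a larger set:
$$|B(z)|+|F(z)^2-z^2+2|\le C\sqrt\lambda\quad\text{if }z\in\Omega,\text{ or if }|\Re z|\le2\text{ and }\Im z\ge1.\tag{19}$$
On $\Omega$ this follows from (18) and $|a|\le\sqrt\lambda$. In the second case, (5) shows that $|F(z)-z|\le1$ and that the first $n$ iterates stay in $\{|\Re w|\le3,\ \Im w\ge1\}$. There $|w-t|\ge c\sqrt{1+t^2}$, so $\eta=O(\sqrt\lambda)$ by Cauchy–Schwarz, and $q=O(\lambda)$. Summing (7) proves (19).

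## 4. Proof of Theorem 1

We use the following form of Pleijel's inequality [10].

**Lemma 7.** For probability measures $m,m'$ and $z=x+iy\in\mathbb C^+$,
$$\pi\big|(m-m')((x,\infty))\big|\le\Big|\int_y^\infty\Re(G_m-G_{m'})(x+is)\,ds\Big|+5y\big(|G_m(z)|+|G_{m'}(z)|\big).$$

*Proof.* For $0\le\theta\le\pi/2$,
$$0\le\theta-\sin\theta\cos\theta=\int_0^\theta2\sin^2\phi\,d\phi\le\pi\sin^2\theta.$$
Apply this to $\theta=\arg(z-t)$ if $t\le x$, and to $\theta=\pi-\arg(z-t)$ if $t>x$. We get
$$\Big|\arg(z-t)-\pi\mathbf 1_{t>x}-y\,\Re\frac1{z-t}\Big|\le-\pi y\,\Im\frac1{z-t}.$$
Thus $\pi m((x,\infty))$ is within $5y|G_m(z)|$ of
$$\int\arg(z-t)\,dm(t)=\frac\pi2-\int_y^\infty\Re G_m(x+is)\,ds.$$
The same holds for $m'$, and we subtract. ∎

Put $T(x)=(\mu_n-\gamma)((x,\infty))$. We shall prove
$$\sup_{x\ge0}|T(x)|=\kappa\sqrt{|\xi^+|}+O(\sqrt\lambda).\tag{20}$$
Replacing $X$ by $-X$ reflects $\mu_n$, preserves $\lambda$, and exchanges $\xi^+$ and $\xi^-$. So (20) implies (1).

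### Step 1. The bulk

Let $0\le x\le1$, $y=\sqrt{K\lambda}$, and $z=x+is$ with $s\ge y$. Then
$$(\Im F_\gamma(z))^2\ge\Re(2-z^2)\ge1+s^2.$$
Hence $|F+F_\gamma|\ge1$, and (19) gives $|F-F_\gamma|\le C\sqrt\lambda$. It follows that $|F|\ge\frac12\sqrt{1+s^2}$ and
$$|1/F-1/F_\gamma|\le C\sqrt\lambda/(1+s^2).$$
Lemma 7 gives $T(x)=O(\sqrt\lambda)$.

### Step 2. Comparison with a displaced arcsine law

Now let $1\le x\le2$ and $y=K\lambda$. Put
$$R=R(x)=\sqrt{2-\Re B(x+iy)}=\sqrt2+O(\lambda\ell).$$
Let $\gamma_x$ be the arcsine law on $[a-R,a+R]$. Its $F$-transform is $S(z)=\sqrt{(z-a)^2-R^2}$. We claim that
$$\mu_n((x,\infty))=\gamma_x((x,\infty))+O(\sqrt\lambda).\tag{21}$$

Let $z=x+is$ with $s\ge y$. Both factors of $|S|^2=|z-a-R||z-a+R|$ are at least $s$, and one of them is at least $R\ge1$. So $|S|\ge\max(s,\sqrt s)\ge2|a|$. Since $|F-a+S|\ge\Im F$,
$$\Big|\frac1F-\frac1{a+S}\Big|=\frac{|(F-a)^2-S^2|}{|F|\,|a+S|\,|F-a+S|}\le\frac{2\,|B(z)-\Re B(x+iy)|}{D(F(z))\,|S|}.$$
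For $s\le1$, Proposition 6 and (18) bound the right side by $C\lambda(1+\log(s/y))s^{-3/2}$. For $s\ge1$, (19) bounds it by $C\sqrt\lambda\,s^{-3}$. Its integral over $s\ge y$ is therefore $O(\sqrt\lambda)$.

Next,
$$\frac1{a+S}-\frac1S=-\frac a{2R}\Big(\frac1{z-a-R}-\frac1{z-a+R}\Big)+O(\lambda s^{-3/2}).$$
For every real $u$ we have $\int_0^\infty|\Re(u+is)^{-1}|\,ds\le\pi/2$. So the real part of the last display also has integral $O(\sqrt\lambda)$ over $s\ge y$.

Finally, at $s=y$ we have $|F|^2\ge D(F)\ge y/2$ and $|S|^2\ge y$. The boundary terms in Lemma 7 are thus $O(\sqrt\lambda)$. This proves (21).

Taking $x=2$ gives $\mu_n((2,\infty))=O(\sqrt\lambda)$. Hence $T(x)=O(\sqrt\lambda)$ for all $x\ge2$.

### Step 3. The supremum near the edge

For $1\le x\le2$, write
$$u=\sqrt2-x,\qquad\xi(x)=a+R(x)-\sqrt2=O(\sqrt\lambda),\qquad\xi_*=\xi(\sqrt2).$$
With $\Phi(s)=\arccos(1-s_+)$, we have
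$$\pi\gamma_x((x,\infty))=\Phi\big((u+\xi(x))/R\big),\qquad\pi\gamma((x,\infty))=\Phi(u/\sqrt2).$$
The function $\Phi(s)-\sqrt{2s_+}$ is Lipschitz on $(-\infty,1]$. So (21) gives
$$T(x)=\kappa A(x)+O(\sqrt\lambda),\qquad A(x)=\sqrt{(u+\xi(x))_+}-\sqrt{u_+}.$$
By (18), there is an absolute $C_1\ge1$ such that
$$|\xi(x)-\xi_*|\le C_1\big(\lambda+\sqrt{\lambda|u|}\big).\tag{22}$$

*Upper bound.* Put $U=\sqrt{|\xi_*|}+C_1\sqrt\lambda$, so that $|\xi(x)|\le U^2+C_1\sqrt{\lambda|u|}$. If $|u|\le U^2$, use $|A|\le\sqrt{|\xi(x)|}$. Otherwise use $|A|\le|\xi(x)|/\sqrt{|u|}$. In both cases $|A|\le U+C_1\sqrt\lambda$.

*Lower bound.* We show that $\sup|A|\ge\sqrt{|\xi_*|}-C_1\sqrt\lambda$, and may assume that the right side is positive. If $\xi_*>0$, take $u=0$. If $\xi_*<0$, take $\sqrt u=\sqrt{|\xi_*|}-C_1\sqrt\lambda$. Then $x\in[1,2]$, and (22) gives $u+\xi(x)\le0$. Hence $|A|=\sqrt u$.

Together with Steps 1 and 2, these bounds give
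$$\sup_{x\ge0}|T(x)|=\kappa\sqrt{|\xi_*|}+O(\sqrt\lambda).\tag{23}$$

### Step 4. Identifying the displacement

Let $\zeta=\sqrt2+iK\lambda$ and $N=1+\sqrt{|\xi_*|/\lambda}$. Expanding $R(\sqrt2)$ gives
$$\xi_*=a-\frac{\Re B(\zeta)}{2\sqrt2}+O(\lambda).\tag{24}$$
With (18), this implies
$$(F(\zeta)-a)^2=(\zeta-a)^2-2+B(\zeta)=-2\sqrt2\,\xi_*+O(\lambda).$$
So $\omega=F(\zeta)/\sqrt\lambda$ satisfies $|\omega|\le CN$. Since $D(F(\zeta))\ge\lambda$, it also satisfies $\Im\omega\ge1/(CN)$. Therefore
$$\rho(F(\zeta),i\sqrt\lambda)=\rho(\omega,i)\le C(1+\log N)\le CN.$$
By (17), (10) and (9),
$$\begin{aligned}-\Re B(\zeta)&=\Re\big(Q(\zeta)-Q(i\sqrt\lambda)\big)+O(\lambda N)\\
&=2\int_{|t|\le5}t^2\log\frac{|\zeta-t|}{|i\sqrt\lambda-t|}\,d\sigma+\Big(a^2+\frac3{2n}\Big)\log\lambda+O(\lambda N).\end{aligned}$$

We simplify this expression as follows.

* The range $2<|t|\le5$ contributes $O(\lambda)$.
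* We have $|\zeta-t|\asymp|\sqrt2-t|+\lambda$ and $|i\sqrt\lambda-t|\asymp|t|+\sqrt\lambda$. Making these substitutions costs $O(\lambda)$.
* By (4), replacing $|t|+\sqrt\lambda$ by $|t|$, and $n^{-1}\log\lambda$ by $-n^{-1}\log n$, costs $O(\lambda)$.
* By (24) and (18), $|a|\le C\lambda\ell N^2$. Hence $a^2\ell\le|a|^{1/2}\lambda^{3/4}\ell\le C\lambda^{5/4}\ell^{3/2}N\le C\lambda N$.

Substitution in (24) now gives
$$|\xi_*-\xi^+|\le C\lambda N=C\big(\lambda+\sqrt{\lambda|\xi_*|}\big).$$
Considering the cases $|\xi_*|\le\lambda$ and $|\xi_*|>\lambda$, we get $\sqrt{|\xi_*|}=\sqrt{|\xi^+|}+O(\sqrt\lambda)$. With (23), this proves (20) and Theorem 1. ∎

## 5. Proof of Theorem 2

The upper bound follows from (2) and (3). By (2), we also have $\sqrt{|a|}\le C\Delta+C\sqrt{\lambda\ell}$. So for the lower bound it suffices to prove
$$\sqrt\lambda\le C\ell^2(\Delta+n^{-1/2}).$$

Let $M$ be a large absolute constant, and put $V=M\ell$ and $y=V^2\lambda$. Take $\lambda_0$ so small that $y\le1$ and $\lambda\ell^2V\le1$. The constants below do not depend on $M$. Suppose, for a contradiction, that
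$$\Delta+n^{-1/2}\le\sqrt\lambda/V^2.$$
Then $|a|\le C\lambda\ell$, and so $b\le C\lambda/V$.

Take $z=\sqrt{2+iy}$ and $w=F_\gamma(z)=\sqrt{iy}$. Then $\Im z\asymp y$ and $D(z)\ge y/2$, so $z\in\Omega$. Integration by parts gives $|1/F(z)-1/w|\le\pi\Delta/\Im z$. Hence $|w/F(z)-1|\le CV^{-3}$, and
$$|F(z)-w|\le C\sqrt y\,V^{-3}.$$
On the segment from $w$ to $F(z)$ we have $D\ge y/2$. By Lemma 5, $|H'|\le C\sqrt y$ there. Thus (15) gives
$$H(w)-H(z)+2=O(\lambda/V).$$
Since $w^2-z^2=-2$ and $H'(\zeta)=2\zeta-2\int\big(t+\frac{t^2}{\zeta-t}\big)d\sigma+2b/\zeta$, this says
$$\int\Big[t(w-z)+t^2\big(\log(w-t)-\log(z-t)\big)\Big]d\sigma=b(\log w-\log z)+O(\lambda/V).$$
The same relation holds for $-X$, with $\sigma$ reflected. Adding the two relations, we obtain
$$\int t^2J(t)\,d\sigma=bJ(0)+O(\lambda/V),\qquad J(t)=\log(iy-t^2)-\log(2+iy-t^2).\tag{25}$$

We have
$$\Im J(t)=\int_0^2\frac{y\,ds}{(s-t^2)^2+y^2}\in[0,\pi],$$
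and $\Im J(t)\ge\pi/4$ when $t^2\le2$. The imaginary part of (25) therefore gives
$$\int_{t^2\le2}t^2d\sigma\le C\lambda/V.$$
For $t^2\le2$ we have $|\Re J(t)|\le C\ell$. For $t^2>2$, the inequality $\log s\ge1-1/s$ gives
$$t^2\,\Re J(t)=\frac{t^2}2\log\frac{t^4+y^2}{(t^2-2)^2+y^2}\ge\frac{2t^2(t^2-1)}{t^4+1}\ge\frac12.$$
The real part of (25) now gives $\sigma(\{t^2>2\})\le C\lambda\ell/V$. Hence
$$\lambda\le\int_{t^2\le2}t^2d\sigma+\sigma(\{t^2>2\})\le C\lambda/M.$$
This is impossible for large $M$. ∎

## 6. Proof of Corollary 3

From now on, the constants in $O(\cdot)$ and $\asymp$ may depend on $\mu$. By (3), $\ell_n\le1+\log(n+1)$.

**(a)** Since $t^2/(1+t^2)\le|t|^{p-2}$, we have $\lambda_n\le L$. If $p\le3$, then $|t|/(1+t^2)\le|t|^{p-2}$, so $|a_n|\le L$. If $p>3$, then $m_3=0$ gives $a_n=-\int t^3(1+t^2)^{-1}d\sigma_n$, and again $|a_n|\le L$. Now use (2) and the fact that $s\log(e/s)$ increases on $(0,1]$. For $p<4$, dominated convergence gives $\lambda_n=o(n^{1-p/2})$, which proves the second claim.

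**(b)** Let $g=\int(1+it/\sqrt n)^{-1}d\nu(t)$. Then $|g|\le1$, $\Re g\ge0$ and $f(i)=i(1+g/n)$. Comparing with (6) and (8),
$$1-\lambda_n-ia_n=1+\eta(i)=\frac g{1+g/n}.$$
The right side is within $1/n$ of $g$. Taking real parts,
$$\Big|\mathbb E\frac{X^4}{n+X^2}-\int\frac{t^2}{n+t^2}\,d\nu\Big|\le\frac1n.$$
Multiply by $n^{-1/2}$ and sum over $n$. The sum $\sum_nn^{-1/2}t^2/(n+t^2)$ is comparable to $|t|$ for $|t|\ge1$ and is bounded for $|t|\le1$. The equivalence follows, and (a) gives the rate.

**(c)** Dominated convergence gives $\sqrt n\,a_n\to m_3$. From $\log n\le2\log(e+|x|)+2\log_+(\sqrt n/|x|)$ we get
$$\frac{\sqrt n\,|x|\log n}{n+x^2}\le C\log(e+|x|).$$
So dominated convergence also gives $\sqrt n\,\lambda_n\log n\to0$. Apply (2).

**(d)** As in (a), $|a_n|,\lambda_n\le m_4/n$. Therefore
$$\sqrt2\,n\,\xi_n^\pm=\mathbb E\Big[X^4\log\frac{\sqrt n\,(|\sqrt2\mp X/\sqrt n|+\lambda_n)}{|X|};\ |X|\le2\sqrt n\Big]-\frac34\log n+O(1).\tag{26}$$
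After division by $\log n$, the integrand tends to $X^4/2$. By (3), it is then bounded in absolute value by $C(1+X^4)$ for $n\ge2$. Hence
$$\frac{n\,\xi_n^\pm}{\log n}\to\frac{2m_4-3}{4\sqrt2}.$$
Apply (1).

**(e)** For $|X|\le\sqrt n$, the logarithm in (26) equals $\frac12\log n-\log|X|+O(1)$. For $\sqrt n<|X|\le2\sqrt n$, it is $O(\log n)$. The hypothesis gives $\mathbb E[X^4;|X|>\sqrt n]=O(1/\log n)$. So (26) equals $(\frac12m_4-\frac34)\log n+O(1)=O(1)$. Apply (1).

**(f)** Sufficiency follows from (a). Conversely, the assumed rate and Theorem 2 give $|a_n|+\lambda_n=O(n^{-2\alpha+\varepsilon})$ for every $\varepsilon>0$. Since $\mathbb E[X^2;X^2>n]\le2\lambda_n$, we get $\beta_p<\infty$ for $2<p<2+4\alpha$. If $\alpha>1/4$, then $\beta_3<\infty$ and $m_3=\lim\sqrt n\,a_n=0$. ∎

## 7. Proof of Theorem 4

For (i) and (ii) we use sparse atoms which, after rescaling, fall exactly on $\pm\sqrt2$. A similar sparse-atom construction is used in the Boolean setting in [8].

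Suppose that integers $n_j\ge3$ and weights $w_j>0$ satisfy $w_1\le1/4$ and
$$n_{j+1}>2n_j,\qquad w_{j+1}\le\frac{w_j}2,\qquad\Big(1+2\sum_{i<j}n_iw_i\Big)\log n_j\le n_jw_j.\tag{27}$$
Give each of the points $\pm\sqrt{2n_j}$ mass $w_j/(4n_j)$. Split the remaining mass equally between $\pm r$, where
$$r^2=\frac{1-\sum_jw_j}{1-\sum_jw_j/(2n_j)}\le1.$$
The resulting law $\mu$ is symmetric and has variance $1$.

For $n=n_j$, the measure $\sigma_n$ has mass $w_j/2$ at each of $\pm\sqrt2$. Its mass outside $[-\sqrt2,\sqrt2]$ is at most $w_j$ and lies in $\{|t|>2\}$. Also, by (27),
$$\int_{|t|<\sqrt2}t^2d\sigma_n\le\frac{w_j}{\log n},\qquad\frac{\log n}n\le w_j.$$
Hence $a_n=0$ and $\lambda_n\asymp w_j$. By (4), the range $|t|<\sqrt2$ contributes $O(w_j)$ to $\xi_n^\pm$. The main contribution comes from the atom at $\pm\sqrt2$, and we get
$$\xi_n^\pm=\frac{w_j\log w_j}{\sqrt2}+O(w_j).$$
Theorem 1 yields
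$$\Delta_{n_j}\sim\frac1\pi\sqrt{w_j\log(1/w_j)}.\tag{28}$$

**(i)** Take $w_j=4^{-j}n_j^{1-p/2}$. Since $2<p<4$, we can choose the $n_j$ successively so large that (27) holds and $\varepsilon_{n_j}\le4^{-j}$. Then
$$\beta_p\le1+\sum_jw_j(2n_j)^{p/2-1}<\infty.$$
By (28), the ratio in (i) at $n=n_j$ is eventually at least a positive constant times $2^j$.

**(ii)** Take $w_j=j/(\sqrt{n_j}\log n_j)$. Choose the $n_j$ successively so large that $w_1\le1/4$, (27) holds, and $\psi(\sqrt{2n_j})\le2^{-j}\log n_j$. Then
$$\mathbb E|X|^3\psi(|X|)\le\psi(r)+\sqrt2\sum_jj2^{-j}<\infty.$$
By (28), $n_j^{1/4}\Delta_{n_j}\asymp\sqrt j\to\infty$.

**(iii)** Let $x_1=\max\operatorname{supp}\mu$. The rational function $F_\mu$ maps $[x_1,\infty)$ increasingly onto $[0,\infty)$. By Jensen's inequality, $F_\mu(x)<x$ there. Define $x_{k+1}>x_1$ by $F_\mu(x_{k+1})=x_k$. Then $x_k\uparrow\infty$.

Since $F_\mu(x)=x-1/x+O(x^{-2})$, we have $x_{k+1}^2-x_k^2=2+O(1/x_k)$. Hence $x_k^2=2k+O(\sqrt k)$, and
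$$F_\mu'(x_k)=1+\frac1{2k}+O(k^{-3/2}).$$
So $F_\mu^{\circ n}$ has a simple zero at $x_n$, with derivative $\prod_{k\le n}F_\mu'(x_k)\asymp\sqrt n$. Thus $\mu_n$ has an atom of mass $\asymp n^{-1/2}$. Since $\gamma$ has no atoms, $\Delta_n$ is at least half this mass. ∎
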